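\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Nowhere-zero 6-flows of hamiltonian signed graphs and of some 3-edge-colorable cubic signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet's conjecture asserts that a signed graph with a nowhere-zero integer flow has a nowhere-zero $6$-flow. For $3$-edge-colorable cubic signed graphs, and even for hamiltonian ones, the best known bound is $8$. We prove the conjecture for connected $3$-edge-colored cubic signed graphs in which some unbalanced bicolored circuit meets all unbalanced circuits. With a theorem of Wen, Sun and Zhang on balanced hamiltonian circuits, this settles the conjecture for all hamiltonian signed graphs, and more generally for all supereulerian ones. The bound $6$ is best possible in each of these classes. The conjecture for arbitrary $3$-edge-colorable cubic signed graphs remains open.
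\end{abstract}

\section{Introduction}

Bouchet~\cite{Bouchet} conjectured in 1983 that a signed graph which has a nowhere-zero integer flow has a nowhere-zero $6$-flow. His bound of $216$ was lowered to $30$ by Z\'yka~\cite{Zyka}, to $11$ by DeVos et al.~\cite{DeVos}, to $9$ by Han, Li, Luo and Zhou~\cite{HLLZ}, and recently to $8$ by Echeverr\'ia and Henderschedt~\cite{EH}.

Li, Li, Luo, Zhang and Zhang~\cite{LLLZZ} obtained the bound $10$ for $3$-edge-colorable cubic signed graphs and the bound $8$ for hamiltonian signed graphs. Luo, M\'a\v{c}ajov\'a, \v{S}koviera and Zhang~\cite{LMSZ} replaced $10$ by $8$. To our knowledge, $8$ is the current record for both classes. The conjectured value $6$ is known for Kotzig graphs~\cite{SS} and for cyclically $5$-edge-connected cubic graphs~\cite{Nurse}. Closest to this paper is the work of Wen, Sun and Zhang~\cite{WSZ}, who obtained $6$ when there is a spanning closed trail with an even number of negative edges, for instance a balanced hamiltonian circuit. We treat the odd case, which gives the following theorem. A graph is \emph{supereulerian} if it has a spanning closed trail.

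\begin{theorem}\label{thm:ham}
Bouchet's conjecture holds for supereulerian signed graphs. In particular, a flow-admissible hamiltonian signed graph has a nowhere-zero $6$-flow.
\end{theorem}

Almost all cubic graphs are hamiltonian~\cite{RW}. So for almost all cubic graphs, and hence for almost all $3$-edge-colorable ones, the conjecture holds for every signature.

The new part of Theorem~\ref{thm:ham} comes from a result on $3$-edge-colored cubic graphs. As in~\cite{LLLZZ}, we name the color classes so that $R\cup B$ has an even number of negative edges. This is always possible, since two of the three classes have numbers of negative edges of the same parity.

\begin{theorem}\label{thm:main}
Let $(G,\sigma)$ be a connected flow-admissible cubic signed graph with a proper $3$-edge-coloring $R,B,Y$ in which $R\cup B$ has an even number of negative edges. Suppose that $R\cup Y$ contains exactly one unbalanced circuit $W$, and that $W$ shares a vertex with every unbalanced circuit of $R\cup B$. Then $(G,\sigma)$ has a nowhere-zero $6$-flow.
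\end{theorem}

\begin{corollary}\label{cor}
Let $(G,\sigma)$ be a connected flow-admissible cubic signed graph with a proper $3$-edge-coloring $R,B,Y$. Each of the following conditions implies that $(G,\sigma)$ has a nowhere-zero $6$-flow.
\begin{itemize}
\item[(a)] Some unbalanced bicolored circuit $W$ is such that $G-V(W)$ is balanced.
\item[(b)] $R\cup B$ contains no unbalanced circuit, and at least one of $R\cup Y$ and $B\cup Y$ contains exactly one.
\end{itemize}
\end{corollary}

Part~(b) is Subcase~2.2 in the proof of the main theorem of~\cite{LLLZZ}, where the bound obtained is $8$.

The number $6$ cannot be lowered in any of these statements, by an example from~\cite{MS,SS}. Let $n\ge3$ be odd. Take a positive circuit of length $2n$ and add a negative edge parallel to every second edge. This cubic signed graph is flow-admissible. It has a coloring in which $R\cup B$ is a balanced hamiltonian circuit and $R\cup Y$ is an unbalanced one, so all the hypotheses above hold. If the edges of a digon carry nonzero values $x$ and $y$, the two edges leaving it carry $|x+y|$ and $|x-y|$ in absolute value. These numbers are distinct and have the same parity. Since $n$ is odd, three different absolute values of one parity must occur, so there is no nowhere-zero $5$-flow.

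The statement one would most like to prove is that \emph{every} flow-admissible $3$-edge-colorable cubic signed graph has a nowhere-zero $6$-flow. We have not proved this, and we do not improve the bound $8$ for colorable graphs outside the classes above.

Following~\cite{LLLZZ}, we combine functions supported on bicolored $2$-factors, using a lemma of Cheng et al.~\cite{CLLZ}. The difference is that our summands are not flows. Each fails to be conserved at one and the same vertex, and the failures cancel. This avoids the connecting paths of value $6$ on which the value $7$ appears in~\cite{LLLZZ}.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:lemmas} collects lemmas. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:cubic}, and Theorem~\ref{thm:ham} in Section~\ref{sec:ham}.

\section{Notation and Terminology}\label{sec:notation}

Graphs are finite, and loops and parallel edges are allowed. A \emph{circuit} is a connected $2$-regular graph. For $Q\subseteq V(G)$, we write $G[Q]$ for the induced subgraph and $\delta(Q)$ for the set of edges with exactly one end in $Q$. In a properly $3$-edge-colored cubic graph, the union of two color classes is a $2$-factor, whose circuits are called \emph{bicolored}. Every edge lies in such a circuit, so the graph has no loops and no bridges.

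A \emph{signed graph} $(G,\sigma)$ has a sign $\sigma(e)\in\{1,-1\}$ on each edge. A circuit is \emph{unbalanced} if it has an odd number of negative edges, and \emph{balanced} otherwise. A subgraph is \emph{balanced} if all its circuits are.

Each edge $e$ consists of two half edges $h,h'$. An \emph{orientation} $\tau$ gives every half edge a value $\pm1$, subject to $\tau(h)\tau(h')=-\sigma(e)$. The value $1$ means that the half edge points away from its vertex. The \emph{boundary} of a function $f\colon E(G)\to\mathbb Z$ at a vertex $v$ is
\[
\partial f(v)=\sum_{h\text{ at }v}\tau(h)f(e_h),
\]
where $e_h$ is the edge containing $h$. We call $f$ a \emph{flow} if $\partial f=0$, and a \emph{nowhere-zero $k$-flow} if in addition $1\le|f(e)|\le k-1$ for all $e$. A signed graph is \emph{flow-admissible} if it has a nowhere-zero $k$-flow for some $k$. A function defined on a subgraph is extended by zero, and $\chi(P)$ denotes the function equal to $1$ on the edges of $P$.

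Reversing both half edges of $e$ and negating $f(e)$ leaves $\partial f$ unchanged. \emph{Switching} at $v$ reverses all half edges at $v$ and changes the signs of the non-loop edges at $v$. It negates $\partial f(v)$, and so preserves flows. It also preserves the balance of each circuit. A subgraph is balanced if and only if switchings can make all its edges positive. The following is part of Bouchet's characterization of flow-admissibility~\cite{Bouchet}.

\begin{lemma}\label{lem:adm}
If $(G,\sigma)$ is flow-admissible and unbalanced, then $G-e$ is unbalanced for every edge $e$.
\end{lemma}

\begin{proof}
Otherwise we may switch so that $e$ is the only negative edge. Every flow $f$ then satisfies $0=\sum_v\partial f(v)=\pm2f(e)$.
\end{proof}

\section{Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:circuit}
Let $C$ be a circuit of a signed graph.
\begin{itemize}
\item[(1)] If $C$ is balanced, then it has a flow with all values $\pm1$.
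\item[(2)] If $C$ is unbalanced and $x\in V(C)$, then there is a function $\varphi\colon E(C)\to\{1,-1\}$ with $\partial\varphi(x)=2$ and $\partial\varphi(v)=0$ for all $v\ne x$.
\end{itemize}
\end{lemma}

\begin{proof}
Start at a vertex $x$ and go around $C$, choosing the values $\pm1$ so that the boundary vanishes at every other vertex. The direction of the flow along $C$ is reversed exactly at the negative edges. So the boundary at $x$ is $0$ if $C$ is balanced and $\pm2$ otherwise. Negate the function if necessary.
\end{proof}

We use the next result only for disjoint circuits, and state it in that form.

\begin{lemma}[Cheng, Lu, Luo and Zhang~\cite{CLLZ}]\label{lem:cheng}
Let $F$ be a union of vertex-disjoint circuits in a connected signed graph, and suppose that an even number of these circuits are unbalanced. Then there is a flow with values $\pm1$ on $E(F)$ and values in $\{0,2,-2\}$ on all other edges.
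\end{lemma}

\begin{lemma}\label{lem:leaf}
Let $\mathcal D$ be a family of at least two vertex-disjoint circuits in a connected graph $G$. For some $D\in\mathcal D$, all other members of $\mathcal D$ lie in a single component of $G-V(D)$.
\end{lemma}

\begin{proof}
Contract each member of $\mathcal D$ to a vertex, and take a minimal tree containing these vertices. Any leaf of this tree corresponds to a suitable $D$.
\end{proof}

Call a set $Q\subseteq V(G)$ a \emph{pocket} if $|\delta(Q)|=2$ and $G[Q]$ is balanced.

\begin{lemma}\label{lem:pocket}
Let $W$ be an unbalanced circuit in a $2$-edge-connected flow-admissible signed graph $(G,\sigma)$. Then some vertex of $W$ belongs to no pocket.
\end{lemma}

\begin{proof}
We may assume that some pocket meets $W$. Let $Q$ be maximal among such pockets, and write $\delta(Q)=\{e_1,e_2\}$. As $W$ is not contained in $G[Q]$, it uses both $e_1$ and $e_2$. The graph $G-Q$ is unbalanced. Indeed, otherwise $G-e_1$ would consist of two balanced graphs joined by one edge, contrary to Lemma~\ref{lem:adm}.

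Let $p\in V(W)$ be the end of $e_1$ outside $Q$, and suppose that $p$ lies in a pocket $Q'$. Since $G[Q']$ is balanced and $G-Q$ is not, $Q\cup Q'\ne V(G)$. Hence $|\delta(Q\cup Q')|\ge2$. Let $m$ be the number of edges between $Q\setminus Q'$ and $Q'\setminus Q$. Then
\[
|\delta(Q\cup Q')|+|\delta(Q\cap Q')|+2m=|\delta(Q)|+|\delta(Q')|=4.
\]

If $Q\cap Q'=\emptyset$, then $e_1$ is counted by $m$, so $m=1$ and $|\delta(Q\cup Q')|=2$. The graph $G[Q\cup Q']$ consists of two balanced graphs joined by one edge, and is therefore balanced.

If $Q\cap Q'\ne\emptyset$, then $m=0$ and $|\delta(Q\cup Q')|=|\delta(Q\cap Q')|=2$. By $2$-edge-connectivity, $G[Q\cap Q']$ is connected. Choose switchings that make $G[Q]$ all-positive, and switchings that make $G[Q']$ all-positive. On $Q\cap Q'$ the two sets of switched vertices are equal or complementary, so we may take them to be equal there. Thus $G[Q\cup Q']=G[Q]\cup G[Q']$ is balanced.

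In both cases $Q\cup Q'$ is a pocket properly containing $Q$, a contradiction.
\end{proof}

The last lemma removes a boundary of size $2$ without decreasing any value on a given perfect matching. Its proof uses an antisymmetrical digraph in the sense of Tutte~\cite{Tutte}, a standard device for bidirected graphs.

\begin{lemma}\label{lem:repair}
Let $(G,\sigma)$ be a connected, unbalanced, flow-admissible, loopless cubic signed graph. Let $F$ be a $2$-factor whose edges are all positive, and let $Y=E(G)\setminus E(F)$. Let $p$ be a vertex that belongs to no pocket. Suppose that a function $u\colon E(G)\to\mathbb Z$ satisfies $u(e)=1$ for all $e\in Y$, $\partial u(p)=2$, and $\partial u(v)=0$ for all $v\ne p$. Then there is a function $g$ such that $u+g$ is a flow and
\[
g(e)\in\{0,1,2\}\quad(e\in Y),\qquad g(e)\in\{-1,0,1\}\quad(e\in E(F)).
\]
\end{lemma}

\begin{proof}
Reversing edges of $F$ does not affect the statement, so we may assume that each circuit of $F$ is a directed circuit. For a vertex $v$, let $A_v$ be the circuit of $F$ through $v$. Let $\bar v$ be the other end of the edge of $Y$ at $v$, and let $t(v)$ be the value of $\tau$ on the half of this edge at $v$. Thus
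\begin{equation}\label{eq:sign}
\sigma(v\bar v)=-t(v)t(\bar v),
\end{equation}
where $v\bar v$ always denotes the edge in $Y$. Summing $\partial u$ over a circuit $A$ of $F$, whose own edges are positive and contribute nothing, gives
\begin{equation}\label{eq:sum}
\sum_{v\in V(A)}t(v)=
\begin{cases}
2&\text{if }A=A_p,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Define a digraph $\Gamma$ whose nodes are the pairs $(A,\varepsilon)$, where $A$ is a circuit of $F$ and $\varepsilon=\pm1$. For each $v\in V(G)$ it has one arc
\[
a_v\colon\ (A_v,t(v))\longrightarrow(A_{\bar v},-t(\bar v)).
\]
Reversing $a_v$ and negating the second coordinates of its ends gives $a_{\bar v}$. So a walk from $(A,\varepsilon)$ to $(A',\varepsilon')$ has a \emph{mirror image}, which is a walk from $(A',-\varepsilon')$ to $(A,-\varepsilon)$.

Put $s^+=(A_p,1)$ and $s^-=(A_p,-1)$. The outdegree of $(A,\varepsilon)$ is the number of $v\in V(A)$ with $t(v)=\varepsilon$, and its indegree is the number with $t(v)=-\varepsilon$. By~\eqref{eq:sum}, outdegree minus indegree equals $2$ at $s^+$, equals $-2$ at $s^-$, and vanishes elsewhere.

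\begin{claim}
$\Gamma$ has a directed path from $s^-$ to $s^+$.
\end{claim}

Suppose not, and let $S$ be the set of nodes from which $s^+$ can be reached. No arc enters $S$. Since $s^+\in S$ and $s^-\notin S$, exactly two arcs leave $S$.

The set $S$ does not contain both $(A,1)$ and $(A,-1)$ for any $A$. Otherwise the mirror image of a walk from $(A,-1)$ to $s^+$ would lead from $s^-$ to $(A,1)$, and could be continued to $s^+$. Let $Q$ be the set of vertices $v$ for which $(A_v,\varepsilon)\in S$ for some $\varepsilon$, and denote this unique $\varepsilon$ by $\varepsilon(v)$. Then $p\in Q$, and $Q$ is a union of vertex sets of circuits of $F$.

Call an edge $v\bar v\in Y$ \emph{consistent} if both its ends are in $Q$ and $\sigma(v\bar v)=\varepsilon(v)\varepsilon(\bar v)$. Let $v\in Q$, and suppose that $v\bar v$ is not consistent. If $t(v)=-\varepsilon(v)$, then the head of $a_{\bar v}$ lies in $S$, and hence so does its tail. This gives $\bar v\in Q$ and $t(\bar v)=\varepsilon(\bar v)$, so that $v\bar v$ is consistent by~\eqref{eq:sign}. Therefore $t(v)=\varepsilon(v)$, and the tail of $a_v$ lies in $S$. If its head were in $S$ as well, we would have $\bar v\in Q$ and $t(\bar v)=-\varepsilon(\bar v)$, and again $v\bar v$ would be consistent. So $a_v$ leaves $S$. It follows that
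\[
|\delta(Q)|+2n\le2,
\]
where $n$ is the number of edges of $Y$ in $G[Q]$ that are not consistent.

Switching at all $v\in Q$ with $\varepsilon(v)=-1$ leaves exactly these $n$ edges negative in $G[Q]$. If $Q=V(G)$, then $G$ has at most one negative edge after the switching, which is impossible by Lemma~\ref{lem:adm}. If $Q\ne V(G)$, then $\delta(Q)$ is nonempty. It has even size, because $\delta(Q)\subseteq Y$ and each circuit of $F$ has even length by~\eqref{eq:sum}. Thus $|\delta(Q)|=2$ and $n=0$, and $Q$ is a pocket containing $p$. This contradiction proves the claim.

\medskip
Take a directed path
\[
s^-=(A_0,\varepsilon_0),\ (A_1,\varepsilon_1),\ \dots,\ (A_k,\varepsilon_k)=s^+
\]
without repeated nodes, with arcs $a_{v_0},\dots,a_{v_{k-1}}$. Put $w_{i+1}=\bar v_i$ for $0\le i<k$, and put $w_0=v_k=p$. Then $w_i,v_i\in V(A_i)$ for $0\le i\le k$, and
\[
t(v_i)=\varepsilon_i,\qquad t(w_{i+1})=-\varepsilon_{i+1}\qquad(0\le i<k).
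\]
Let $P_i$ be the directed path in $A_i$ from $w_i$ to $v_i$, which has no edges if $w_i=v_i$. Define
\[
g=\sum_{i=0}^{k-1}\chi(v_i\bar v_i)+\sum_{i=0}^{k}\varepsilon_i\,\chi(P_i).
\]

The term $\varepsilon_i\chi(P_i)$ contributes $\varepsilon_i$ to the boundary at $w_i$ and $-\varepsilon_i$ at $v_i$. The term $\chi(v_i\bar v_i)$ contributes $\varepsilon_i$ at $v_i$ and $-\varepsilon_{i+1}$ at $w_{i+1}$. All contributions cancel except $\varepsilon_0=-1$ at $w_0=p$ and $-\varepsilon_k=-1$ at $v_k=p$. Hence $\partial g=-\partial u$.

An edge of $Y$ gives two arcs of $\Gamma$, each used at most once, so $g\in\{0,1,2\}$ on $Y$. A circuit of $F$ occurs on the path at most once with $\varepsilon=1$ and at most once with $\varepsilon=-1$. So $g\in\{-1,0,1\}$ on $E(F)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{sec:cubic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
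The number of unbalanced circuits of $R\cup B$ is even, so there are two cases.

\medskip\noindent
\textbf{Case 1.} $R\cup B$ contains at least two unbalanced circuits.

By Lemma~\ref{lem:leaf}, one of them, say $D$, is such that all the others lie in one component $X$ of $G-V(D)$. Each component of $G-V(D)$ is spanned by circuits of $R\cup B$. The component $X$ contains an odd number of unbalanced ones, and the other components contain none.

By hypothesis $W$ meets both $D$ and $X$. Every edge leaving $X$ ends in $D$, so $W$ has an edge $e$ joining a vertex $x$ of $D$ to a vertex of $X$. Since $e$ leaves $D$, it belongs to $Y$. We construct three functions whose boundaries vanish everywhere except at $x$.

First, $W$ is the only unbalanced circuit of $R\cup Y$, and $x\in V(W)$. Lemma~\ref{lem:circuit} gives a function $\omega$ with values $\pm1$ on $R\cup Y$, zero on $B$, and
\[
\partial\omega(x)=2.
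\]

Second, Lemma~\ref{lem:circuit} gives a function $\varphi$ with values $\pm1$ on $E(D)$, zero elsewhere, and
\[
\partial\varphi(x)=-2.
\]

Third, form a connected signed graph from $X$ by adding the vertex $x$, the edge $e$, and a new negative loop at $x$. The loop and the circuits of $R\cup B$ in $X$ are disjoint, and an even number of them are unbalanced. Take the flow given by Lemma~\ref{lem:cheng} and delete the loop. As the loop had value $\pm1$, the remaining function has boundary $\pm2$ at $x$, and we negate it if necessary to obtain $-2$. Add a flow with values $\pm1$ on each circuit of $R\cup B$ outside $D$ and $X$; these circuits are balanced. The resulting function $u$ is zero on $E(D)$, has values $\pm1$ on $(R\cup B)\setminus E(D)$, has values in $\{0,2,-2\}$ on $Y$, and satisfies
\[
\partial u(x)=-2.
\]

Let $f=3\omega+2\varphi+u$. Then $\partial f(x)=6-4-2=0$, so $f$ is a flow. Its possible values are as follows.
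\[
\begin{array}{l|c|c|c|c}
\text{edges}&|3\omega|&|2\varphi|&|u|&|f|\\ \hline
R\cap E(D)&3&2&0&1,5\\
R\setminus E(D)&3&0&1&2,4\\
B\cap E(D)&0&2&0&2\\
B\setminus E(D)&0&0&1&1\\
Y&3&0&0,2&1,3,5
\end{array}
\]
Hence $f$ is a nowhere-zero $6$-flow.

\medskip\noindent
\textbf{Case 2.} All circuits of $R\cup B$ are balanced.

Switch so that all edges of $R\cup B$ are positive. The graph $G$ is $2$-edge-connected, so by Lemma~\ref{lem:pocket} some $p\in V(W)$ belongs to no pocket. Lemma~\ref{lem:circuit} gives a function $u$ with values $\pm1$ on $R\cup Y$ and zero on $B$, such that $\partial u(p)=2$ and $\partial u$ vanishes elsewhere. Orient the edges of $Y$ so that $u=1$ on $Y$, and orient the circuits of $R\cup B$ as directed circuits. Then $\chi(R\cup B)$ is a flow.

Apply Lemma~\ref{lem:repair} with $F=R\cup B$ to obtain $g$, and let
\[
f=3\chi(R\cup B)+u+g.
\]
This is a flow, and
\[
\begin{array}{ll}
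f=1+g\in\{1,2,3\}&\text{on }Y,\\
f=3+g\in\{2,3,4\}&\text{on }B,\\
f=3\pm1+g\in\{1,2,3,4,5\}&\text{on }R.
\end{array}
\]
So $f$ is a nowhere-zero $6$-flow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Name the colors so that $W\subseteq R\cup Y$. Every unbalanced circuit meets $W$, so $W$ is the only unbalanced circuit of $R\cup Y$. Thus $R\cup Y$ has an odd number of negative edges, and exactly one of $R\cup B$ and $Y\cup B$ has an even number. Exchanging the names $R$ and $Y$ if necessary, we may assume that it is $R\cup B$. Now Theorem~\ref{thm:main} applies.

(b) After exchanging the names $R$ and $B$ if necessary, $R\cup Y$ contains exactly one unbalanced circuit. The remaining hypotheses of Theorem~\ref{thm:main} hold because all circuits of $R\cup B$ are balanced.
\end{proof}

\section{Proof of Theorem~\ref{thm:ham}}\label{sec:ham}

The balanced case is supplied by the following result, which is used nowhere else in this paper.

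\begin{theorem}[Wen, Sun and Zhang~\cite{WSZ}]\label{thm:wsz}
A loopless flow-admissible signed graph with a balanced hamiltonian circuit has a nowhere-zero $6$-flow.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Let $(G,\sigma)$ be flow-admissible, and let $T$ be a spanning closed trail. We may assume that $G$, and also $T$, has at least one edge. We first reduce to cubic graphs. Reductions of this kind appear in~\cite{LLLZZ,LMSZ,WSZ}; we give one that also covers loops.

Suppose that $T$ passes $k\ge1$ times through a vertex $v$, arriving by the half edge $a_i$ and leaving by the half edge $b_i$ on the $i$th passage. Let $c_1,\dots,c_m$ be the other half edges at $v$. Replace $v$ by an all-positive circuit $C_v$ of length $2k+m$, and attach the half edges to its vertices, one to each, in the cyclic order
\[
a_1,c_1,\dots,c_m,b_1,\ a_2,b_2,\ \dots,\ a_k,b_k.
\]
Doing this at every vertex produces a loopless cubic signed graph $(G',\sigma')$. Replace the $i$th passage of $T$ through $v$ by the segment of $C_v$ running from $a_i$ to $b_i$ in this order. This turns $T$ into a hamiltonian circuit $W$ of $G'$.

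A nowhere-zero flow of $G$ extends to a flow of $G'$, because the contributions of the old half edges sum to zero on each positive circuit $C_v$. Adding a large circulation around each $C_v$ makes the extension nowhere-zero. So $G'$ is flow-admissible. Conversely, summing boundaries over each $C_v$ shows that a nowhere-zero $6$-flow of $G'$ restricts to one of $G$. It therefore suffices to find a nowhere-zero $6$-flow of $G'$.

If $W$ is balanced, apply Theorem~\ref{thm:wsz}. Suppose that $W$ is unbalanced. Since $G'$ is cubic, $W$ has even length. Color its edges alternately $R$ and $Y$, and color all remaining edges $B$. This is a proper $3$-edge-coloring in which $W$ is bicolored, and $G'-V(W)$ is empty. Corollary~\ref{cor}(a) gives the required flow.
\end{proof}

\end{document}
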